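\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spn}{span}
\newcommand{\wdens}{w^*\text{-}\dens}

\begin{document}
\title[Kottman's theorem in non-separable Banach spaces]{A note on Kottman's theorem in non-separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

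\begin{abstract}
We prove that every Banach space whose dual is not weak$^*$ separable contains an uncountable set of unit vectors such that $\|x\pm y\|>1$ for any two distinct members $x,y$. This applies to all non-separable weakly Lindel\"of determined spaces, in particular to the weakly compactly generated ones, and answers a question of P.~Koszmider and K.~Ryduchowski. We also describe when such a set exists for every equivalent norm.
\end{abstract}
\maketitle

\section{Introduction}
A subset of a normed space is \emph{$(1+)$-separated} if $\|x-y\|>1$ for all its distinct elements $x,y$, and \emph{$\sigma$-separated} if $\|x-y\|\geq\sigma$ for all such pairs. One adds the word \emph{symmetrically} when $\|x+y\|$ obeys the same inequality. Kottman \cite{Kottman} found an infinite $(1+)$-separated set in the unit sphere of every infinite-dimensional normed space, and Elton and Odell \cite{EO} obtained an infinite $(1+\e)$-separated one, with $\e>0$ depending on the space. The symmetric forms of the two theorems are due to H\'ajek, Kania and Russo \cite{HKR1} and to Russo \cite{Russo}, respectively.

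In a non-separable space one would like these sets to be uncountable. For the Elton--Odell theorem this fails in $c_0(\omega_1)$, as was already noted in \cite{EO}. For Kottman's theorem the situation is more delicate. Kania and Kochanek \cite{KK} constructed uncountable $(1+)$-separated sets of unit vectors in $c_0(\omega_1)$, in non-separable reflexive spaces and in non-separable $C(K)$ spaces, and asked whether non-separability alone is enough. Koszmider \cite{Koszmider} showed that it is not; further examples can be found in \cite{GHK}. All these counterexamples have weak$^*$ separable duals.\smallskip

The main positive results are in \cite{HKR2}. It is proved there that the unit sphere of $X$ contains an uncountable symmetrically $(1+)$-separated set if $\wdens X^*>2^{2^{\mathfrak c}}$, or if $X$ is weakly Lindel\"of determined (WLD) and $\dens X>\mathfrak c$. Both proofs apply the Erd\H os--Rado theorem to an Auerbach system of cardinality $\mathfrak c^+$. The same paper treats smaller spaces under geometric assumptions, such as strict convexity or the Radon--Nikodym property. For a general WLD space of density $\omega_1$ two obstacles appear. Ramsey's theorem fails for $\omega_1$ and, under the Continuum Hypothesis, some renorming of $c_0(\omega_1)$ contains no uncountable Auerbach system at all \cite{HKR2}. Koszmider and Ryduchowski settled the case of a particular family of Hilbert generated spaces and asked whether there is a non-separable Hilbert generated, weakly compactly generated, or WLD space whose unit sphere has no uncountable $(1+)$-separated subset \cite[Question 27(4)]{KR}.\smallskip

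Our first result shows, in ZFC, that there is no such space. In fact, the only thing that matters is that countably many functionals do not separate the points.

\begin{theoremA} Let $X$ be a Banach space whose dual is not weak$^*$ separable. Then the unit sphere of $X$ contains an uncountable symmetrically $(1+)$-separated set. In particular, this holds for every non-separable WLD space.
\end{theoremA}

Neither the size of the set nor its separation can be improved. Indeed, for every set $\Gamma$, the $(1+)$-separated subsets of the unit sphere of $c_0(\Gamma)$ have cardinality at most $\omega_1$ \cite{HKR2} and the $(1+\e)$-separated ones are countable \cite{EO}. The proof also works whenever $X$ contains an uncountable Auerbach system or a monotone basic sequence of length $\omega_1$, so it covers, for instance, the dual of every non-separable space.\smallskip

Our starting point is the device used in \cite{Russo} to symmetrise the Elton--Odell theorem: if one vector has a short sum with many members of a family, add it to all of them. This translation keeps the family in a small ball and does not change its differences. We use the device twice. In \S\ref{Sec: Kottman} it shows that $X$ contains either an uncountable $(1+\e)$-separated set of unit vectors or an uncountable Auerbach system. In \S\ref{Sec: symmetric} it turns separated sets into symmetrically separated ones of the same regular cardinality. The remaining ingredient, Theorem \ref{Th: Auerbach}, is a maximisation argument which perturbs an Auerbach system of cardinality $\omega_1$ into a $(1+)$-separated set. It takes the place of the Erd\H os--Rado theorem.\smallskip

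In \S\ref{Sec: renorming} we turn to the role of the hypothesis in Theorem A. It cannot be necessary in general, as $\ell_1(\omega_1)$ shows. However, if we look at all equivalent norms together, it becomes necessary as soon as the uncountable Elton--Odell theorem fails for one of them.

\begin{theoremB} For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] The unit sphere of every equivalent norm on $X$ contains an uncountable symmetrically $(1+)$-separated set.
\item[(ii)] The unit sphere of every equivalent norm on $X$ contains an uncountable $1$-separated set.
\item[(iii)] Either $X^*$ is not weak$^*$ separable, or the unit sphere of every equivalent norm on $X$ contains an uncountable $(1+\e)$-separated set, for some $\e>0$ depending on the norm.
\end{enumerate}
\end{theoremB}

We work over the real field; Theorem A passes to complex spaces by restriction of scalars. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, and refer to \cite{HMVZ} for background on non-separable spaces. An \emph{Auerbach system} is a biorthogonal system $(z_\gamma,f_\gamma)_{\gamma\in\Gamma}$ in $S_X\times S_{X^*}$. Given a family $(y_\alpha)_{\alpha<\kappa}$ in $S_X$ and $\beta<\kappa$, we put
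$$H_\beta:=\spn\{y_\alpha\colon\alpha<\beta\},\qquad T_\beta:=\spn\{y_\alpha\colon\beta\leq\alpha<\kappa\}.$$
The family is a \emph{monotone basic sequence of length $\kappa$} if
\begin{equation}\label{eq: monotone}
\|x\|\leq\|x+z\|\qquad(\beta<\kappa,\ x\in H_\beta,\ z\in T_\beta).
\end{equation}

\section{A non-separable version of Kottman's theorem}\label{Sec: Kottman}
We first record the transfinite form of Mazur's construction of basic sequences. It is well known, and we include the short proof.

\begin{lemma}\label{Lem: Mazur} Let $\kappa$ be an uncountable cardinal. If $\wdens X^*\geq\kappa$, then $X$ contains a monotone basic sequence of length $\kappa$. If $\dens X\geq\kappa$, then $X^*$ contains one.
\end{lemma}
\begin{proof} We choose recursively unit vectors $y_\beta$ and an increasing family of sets $F_\beta\subseteq B_{X^*}$ with $|F_\beta|\leq\max\{|\beta|,\omega\}$. At stage $\beta<\kappa$, the space $H_\beta$ has density at most $\max\{|\beta|,\omega\}$. We can thus enlarge $\bigcup_{\alpha<\beta}F_\alpha$ to a set $F_\beta$ of the allowed size such that $\|x\|=\sup_{f\in F_\beta}|f(x)|$ for $x\in H_\beta$. Since $\max\{|\beta|,\omega\}<\kappa$, the span of $F_\beta$ is not weak$^*$ dense, and we let $y_\beta$ be a unit vector annihilated by $F_\beta$. At the end, each $F_\beta$ annihilates $T_\beta$, which gives \eqref{eq: monotone}. For the second assertion, argue in the same way with $y_\beta\in S_{X^*}$ and $F_\beta\subseteq B_X$.
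\end{proof}

Here is the first use of the translation argument. We only need $\kappa=\omega_1$ for Theorem A, but the general case has the same proof.

\begin{proposition}\label{Prop: dichotomy} Let $\kappa$ be an uncountable regular cardinal and let $X$ contain a monotone basic sequence of length $\kappa$. Then either $B_X$ contains a $(1+\e)$-separated set of cardinality $\kappa$, for some $\e>0$, or $X$ contains an Auerbach system of cardinality $\kappa$.
\end{proposition}
\begin{proof} Let $(y_\alpha)_{\alpha<\kappa}$ be the basic sequence. Suppose first that there is a vector $e\in X$ with the following property:
\begin{equation}\label{eq: head}
\text{for every $\beta<\kappa$ there is $z\in T_\beta$ such that }\|e+z\|<\|z\|.
\end{equation}
As $\kappa$ is regular, we can select finite linear combinations $z_\xi$ ($\xi<\kappa$) of the $y_\alpha$'s, with successive supports, such that $\|e+z_\xi\|<\|z_\xi\|$. As $\kappa$ is also uncountable, there are rationals $0<r<R$ for which the set
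$$I:=\{\xi<\kappa\colon \|e+z_\xi\|\leq r\text{ and }\|z_\xi\|\geq R\}$$
has cardinality $\kappa$. The vectors $x_\xi:=(e+z_\xi)/r$ ($\xi\in I$) lie in $B_X$. If $\xi<\zeta$ belong to $I$, then $e$ cancels in their difference and \eqref{eq: monotone} gives
$$\|x_\xi-x_\zeta\|=\frac{\|z_\xi-z_\zeta\|}{r}\geq\frac{\|z_\xi\|}{r}\geq\frac Rr>1.$$
This is the first alternative.\smallskip

Suppose now that no vector satisfies \eqref{eq: head}. Then for each $e\in X$ there is $\beta(e)<\kappa$ such that $\|e+z\|\geq\|z\|$ for all $z\in T_{\beta(e)}$. For $\alpha<\kappa$, the space $H_\alpha$ has a dense subset $D$ of cardinality less than $\kappa$. By regularity there is an ordinal $\varphi(\alpha)<\kappa$ which is larger than $\alpha$ and than all $\beta(e)$, $e\in D$. By continuity,
\begin{equation}\label{eq: comonotone}
\|e+z\|\geq\|z\|\qquad(e\in H_\alpha,\ z\in T_{\varphi(\alpha)}).
\end{equation}
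Define recursively $\alpha_\xi:=\varphi\big(\sup_{\zeta<\xi}(\alpha_\zeta+1)\big)$, for $\xi<\kappa$, and put $z_\xi:=y_{\alpha_\xi}$. For finitely supported scalars $(a_\zeta)_{\zeta<\kappa}$ and $\xi<\kappa$, we apply \eqref{eq: monotone} and then \eqref{eq: comonotone} to get
$$\Big\|\sum_{\zeta<\kappa}a_\zeta z_\zeta\Big\|\geq\Big\|\sum_{\zeta\leq\xi}a_\zeta z_\zeta\Big\|\geq|a_\xi|.$$
Hence the coordinate functionals of $(z_\xi)_{\xi<\kappa}$ have norm one on its span. Their Hahn--Banach extensions complete an Auerbach system.
\end{proof}

An Auerbach system is $1$-separated, so the second alternative leaves us with the task of making all the inequalities strict. In $c_0(\omega_1)$ one subtracts from each basis vector a small positive multiple of each of its predecessors, \emph{cf.}~\cite{KK}. In a general space this may push the vector out of the unit ball. Our remedy is to subtract as much as the ball allows, up to prescribed bounds. Each predecessor will then be at distance greater than $1$, either because its bound was reached, or because the ball stopped us.

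\begin{theorem}\label{Th: Auerbach} Let $(z_\alpha,f_\alpha)_{\alpha<\omega_1}$ be an Auerbach system in a Banach space $X$ and let $\delta\in(0,1/3]$. Then there are unit vectors $(x_\alpha)_{\alpha<\omega_1}$ such that $\|x_\alpha-z_\alpha\|\leq\delta$ for every $\alpha$, and $\|x_\beta-x_\alpha\|>1$ whenever $\alpha<\beta$.
\end{theorem}
\begin{proof} We construct by recursion vectors $x_\beta$ ($\beta<\omega_1$) such that:
\begin{enumerate}
\item[(a)] $\|x_\beta\|\leq1$ and $\|x_\beta-z_\beta\|\leq\delta$;
\item[(b)] $f_\beta(x_\beta)=1$, and $f_\alpha(x_\beta)=0$ for $\alpha>\beta$;
\item[(c)] $\sum_{\alpha<\beta}|f_\alpha(x_\beta)|\leq1/2$;
\item[(d)] $\|x_\beta-x_\alpha\|>1$ for $\alpha<\beta$.
\end{enumerate}
This suffices, since (a) and (b) force $\|x_\beta\|=1$. Put $x_0:=z_0$. Let $0<\beta<\omega_1$ and assume that $x_\gamma$ has been defined for all $\gamma<\beta$.\smallskip

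We begin by fixing the bounds. Consider the positive operator $C$ on $\ell_1(\beta)$ given by
$$(Cs)_\alpha:=\sum_{\alpha<\gamma<\beta}|f_\alpha(x_\gamma)|\,s_\gamma\qquad(\alpha<\beta).$$
Condition (c) for the vectors $x_\gamma$ says that $\|C\|\leq1/2$. Since $\beta$ is countable, there is $\eta\in\ell_1(\beta)$ with $\|\eta\|_1\leq\delta/2$ and $\eta_\alpha>0$ for every $\alpha<\beta$. The vector $b:=\sum_{k=0}^\infty C^k\eta$ is positive and satisfies
\begin{equation}\label{eq: b}
\|b\|_1\leq\delta,\qquad b=\eta+Cb.
\end{equation}

The order interval $[0,b]:=\{s\in\ell_1(\beta)\colon 0\leq s_\alpha\leq b_\alpha\text{ for all }\alpha<\beta\}$ is norm compact, and the map
$$x(s):=z_\beta-\sum_{\gamma<\beta}s_\gamma x_\gamma\qquad(s\in[0,b])$$
is continuous. Therefore the set $Q:=\{s\in[0,b]\colon\|x(s)\|\leq1\}$ is compact, and it contains $0$. Choose $s\in Q$ for which $\sum_{\gamma<\beta}s_\gamma$ is maximal, and put $x_\beta:=x(s)$.\smallskip

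Condition (a) holds because $s\in Q$ and $\|s\|_1\leq\delta$. For $\alpha\geq\beta$ the functional $f_\alpha$ vanishes on every $x_\gamma$ with $\gamma<\beta$, so $f_\alpha(x_\beta)=f_\alpha(z_\beta)$, which is (b). For $\alpha<\beta$, condition (b) for the vectors $x_\gamma$ gives
\begin{equation}\label{eq: coordinates}
f_\alpha(x_\beta)=-s_\alpha-\sum_{\alpha<\gamma<\beta}f_\alpha(x_\gamma)\,s_\gamma.
\end{equation}
Hence $\sum_{\alpha<\beta}|f_\alpha(x_\beta)|\leq\|s\|_1+\|Cs\|_1\leq3\delta/2\leq1/2$, which is (c).

It remains to check (d), so fix $\alpha<\beta$. If $s_\alpha=b_\alpha$, then \eqref{eq: coordinates}, the positivity of $C$ and \eqref{eq: b} yield
$$f_\alpha(x_\beta)\leq-b_\alpha+(Cs)_\alpha\leq-b_\alpha+(Cb)_\alpha=-\eta_\alpha.$$
Thus $\|x_\alpha-x_\beta\|\geq f_\alpha(x_\alpha-x_\beta)\geq1+\eta_\alpha>1$.

If instead $s_\alpha<b_\alpha$, put $t:=b_\alpha-s_\alpha\in(0,1)$. Increasing the $\alpha$-th coordinate of $s$ by $t$, we obtain an element of $[0,b]$ with a larger sum. By maximality it is not in $Q$, that is, $\|x_\beta-tx_\alpha\|>1$. Consequently,
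$$1<\|(1-t)x_\beta+t(x_\beta-x_\alpha)\|\leq1-t+t\,\|x_\beta-x_\alpha\|,$$
and again $\|x_\beta-x_\alpha\|>1$. The recursion is complete.
\end{proof}

Unlike Kottman's theorem, Theorem \ref{Th: Auerbach} needs completeness. Indeed, consider $c_{00}(\omega_1)$ with the supremum norm. By the $\Delta$-system lemma, every uncountable subset of its unit ball contains two vectors which differ by at most $1$ on the intersection of their supports, and such vectors are at distance at most $1$.

\section{Symmetric separation and the proof of Theorem A}\label{Sec: symmetric}
Proposition \ref{Prop: dichotomy} gives vectors in the unit ball, and so will the translation argument below. The following known fact (see \cite{MSW}) allows us to normalise them.

\begin{lemma}\label{Lem: normalise} If $x,y\in B_X\setminus\{0\}$ and $\|x-y\|\geq1$, then $\big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\big\|\geq\|x-y\|$.
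\end{lemma}
\begin{proof} The function $g(t):=\|x-ty\|$ is convex and $g(0)\leq1\leq g(1)$, so $g(t)\geq g(1)$ for $t\geq1$. We may therefore replace $y$ by $y/\|y\|$ without decreasing the distance. Now repeat the argument with the roles of the two vectors exchanged.
\end{proof}

A $(1+)$-separated subset of $B_X$ with more than one point does not contain $0$. Applying the lemma to the pairs $x,y$ and $x,-y$, we see that normalisation preserves $(1+)$-separation, $\sigma$-separation for $\sigma>1$, and their symmetric versions.\smallskip

We now adapt the argument of \cite[\S2]{Russo}. There, Ramsey's theorem provides the translating vector and a basis constant controls the sums. Neither tool is available for an arbitrary uncountable set. However, we do not need a homogeneous set of short sums: one vector with many short sums is enough. The basis constant is replaced by a single functional.

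\begin{lemma}\label{Lem: translate} Let $\kappa$ be an infinite regular cardinal, let $t\geq1$, and let $A\subseteq S_X$ have cardinality $\kappa$. Then there is $B\subseteq A$ of cardinality $\kappa$ for which one of the following holds:
\begin{enumerate}
\item $\|x+y\|>t$ for all distinct $x,y\in B$;
\item for some $a\in A$, the set $a+B$ is contained in $tB_X$ and $\|u+v\|\geq4/3$ for all $u,v\in a+B$.
\end{enumerate}
\end{lemma}
\begin{proof} Assume that no subset of cardinality $\kappa$ satisfies (1). Then every $A'\subseteq A$ of cardinality $\kappa$ has an element $a$ such that
$$N(a,A'):=\{x\in A'\colon\|a+x\|\leq t\}$$
has cardinality $\kappa$. Otherwise, by regularity, we could choose recursively points $x_\xi\in A'$ ($\xi<\kappa$) outside $\bigcup_{\zeta<\xi}\big(N(x_\zeta,A')\cup\{x_\zeta\}\big)$, and they would satisfy (1).

Take such an element $a$ for $A'=A$, and take $f\in S_{X^*}$ with $f(a)=1$. If the set $B:=\{x\in N(a,A)\colon f(x)\geq-1/3\}$ has cardinality $\kappa$, then $f\geq2/3$ on $a+B$, and (2) follows. If not, the set $A':=\{x\in A\colon f(x)<-1/3\}$ has cardinality $\kappa$. Pick $a'\in A'$ such that $B':=N(a',A')$ has cardinality $\kappa$. Then $f<-2/3$ on $a'+B'$, so (2) holds for $a'$ and $B'$.
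\end{proof}

\begin{proposition}\label{Prop: symmetric} Let $\kappa$ be an infinite regular cardinal.
\begin{enumerate}
\item[(i)] If $B_X$ contains a $(1+)$-separated set of cardinality $\kappa$, then $S_X$ contains a symmetrically $(1+)$-separated set of cardinality $\kappa$.
\item[(ii)] If $\sigma>1$ and $B_X$ contains a $\sigma$-separated set of cardinality $\kappa$, then $S_X$ contains a symmetrically $\min\{\sqrt\sigma,2/\sqrt3\}$-separated set of cardinality $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof} By Lemma \ref{Lem: normalise}, we may assume that the given set $A$ lies in $S_X$, and it is enough to find the new set in $B_X$. For (i), apply Lemma \ref{Lem: translate} with $t=1$. According to the alternative that occurs, $B$ or $a+B$ is as required.

For (ii), apply it with $t=\min\{\sqrt\sigma,2/\sqrt3\}$. In case (1) the set $B$ is symmetrically $t$-separated, since $\sigma\geq t$. In case (2) the set $t^{-1}(a+B)$ lies in $B_X$. Differences of its distinct elements have norm at least $\sigma/t\geq t$, and sums have norm at least $4/(3t)\geq t$.
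\end{proof}

We can now put the pieces together.

\begin{theorem}\label{Th: general} If a Banach space $X$ contains an uncountable Auerbach system or a monotone basic sequence of length $\omega_1$, then $S_X$ contains an uncountable symmetrically $(1+)$-separated set.
\end{theorem}
\begin{proof} By Proposition \ref{Prop: dichotomy}, either $B_X$ contains a $(1+\e)$-separated set of cardinality $\omega_1$, or $X$ contains an Auerbach system of cardinality $\omega_1$. In the second case we apply Theorem \ref{Th: Auerbach}. So in both cases $B_X$ contains a $(1+)$-separated set of cardinality $\omega_1$, and Proposition \ref{Prop: symmetric}(i) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A] The first assertion follows from Lemma \ref{Lem: Mazur}, with $\kappa=\omega_1$, and Theorem \ref{Th: general}.

For the second, recall that a WLD space $X$ has a linearly dense subset $M$ such that every functional is non-zero at only countably many points of $M$ (see \cite[Chapter 5]{HMVZ}). If $X$ is non-separable, then $M$ is uncountable. Hence any countable family of functionals vanishes at some non-zero point of $M$, and $X^*$ is not weak$^*$ separable.
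\end{proof}

Theorem \ref{Th: general} also reaches spaces to which Theorem A does not apply. The first case below should be compared with the results on dual spheres in \cite{HKR2}.

\begin{corollary} The unit sphere of $X$ contains an uncountable symmetrically $(1+)$-separated set in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is the dual of a non-separable Banach space;
\item[(ii)] there are pairwise distinct norm-one projections $(P_\alpha)_{\alpha<\omega_1}$ on $X$ such that $P_\alpha P_\beta=P_{\min\{\alpha,\beta\}}$ for all $\alpha,\beta<\omega_1$.
\end{enumerate}
\end{corollary}
\begin{proof} In both cases $X$ contains a monotone basic sequence of length $\omega_1$. In (i) this is Lemma \ref{Lem: Mazur}. In (ii), choose a unit vector $y_\alpha$ in the range of $P_{\alpha+1}-P_\alpha$. Then $P_\beta$ is the identity on $H_\beta$ and vanishes on $T_\beta$, whence \eqref{eq: monotone}.
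\end{proof}

For larger cardinals, Lemma \ref{Lem: Mazur} and Propositions \ref{Prop: dichotomy} and \ref{Prop: symmetric}(ii) give the following alternative. It shows, for example, that the renorming of $c_0(\omega_1)$ without uncountable Auerbach systems from \cite{HKR2} must satisfy the uncountable Elton--Odell theorem.

\begin{corollary} Let $\kappa\leq\wdens X^*$ be an uncountable regular cardinal. Then either $X$ contains an Auerbach system of cardinality $\kappa$, or $S_X$ contains a symmetrically $(1+\e)$-separated set of cardinality $\kappa$, for some $\e>0$.
\end{corollary}

Proposition \ref{Prop: symmetric} has some content for $\kappa=\omega$ as well. Let $K(X)$ be Kottman's constant, the supremum of those $\sigma$ for which $B_X$ contains an infinite $\sigma$-separated set, and let $K^s(X)$ be its symmetric analogue. Part (ii) gives
$$K^s(X)\geq\min\big\{\sqrt{K(X)},\,2/\sqrt3\big\}$$
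for every infinite-dimensional Banach space. The estimate $K^s(X)\geq\sqrt{K(X)}$ is proved in \cite{Russo} under monotonicity assumptions on the norm; we see that they can be dropped when $K(X)\leq4/3$.

\section{Spaces with weak$^*$ separable dual}\label{Sec: renorming}
What is left of Theorem B is the construction of a bad norm on a space with weak$^*$ separable dual. For this we borrow the renorming that Koszmider \cite{Koszmider} used for his counterexample, and observe that it requires nothing about the space beyond the failure of (iii).

\begin{proof}[Proof of Theorem B] The implication (i)$\Rightarrow$(ii) is trivial. Weak$^*$ separability of the dual does not depend on the equivalent norm, so (iii)$\Rightarrow$(i) follows from Theorem A and Proposition \ref{Prop: symmetric}(i).\smallskip

Assume now that (iii) fails. Then there is an equivalent norm $\|\cdot\|$ whose unit sphere contains no uncountable $(1+\e)$-separated set, for any $\e>0$. By Lemma \ref{Lem: normalise}, neither does its unit ball. Moreover, there is a bounded sequence $(g_n)_{n=1}^\infty$ in $X^*$ that separates the points of $X$. The operator $T\colon X\to\ell_2$ given by $Tx:=(2^{-n}g_n(x))_{n=1}^\infty$ is bounded and injective, and
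$$\nn{x}:=\|x\|+\|Tx\|_2\qquad(x\in X)$$
is an equivalent norm on $X$.

Let $A$ be an uncountable subset of the unit sphere of $\nn{\cdot}$. Since $T$ is injective, we may assume, after shrinking $A$, that for some $\delta\in(0,1)$ we have $\|Tx\|_2\geq\delta$ for all $x\in A$. Since $\ell_2$ is separable, we may also assume that $T(A)$ has diameter at most $\delta/2$. Now $\|x\|\leq1-\delta$ for $x\in A$, so the uncountable set $(1-\delta)^{-1}A$ lies in the unit ball of $\|\cdot\|$ and cannot be $(1+\delta/2)$-separated. Thus there are distinct $x,y\in A$ with
$$\|x-y\|<(1-\delta)(1+\delta/2)<1-\delta/2.$$
It follows that $\nn{x-y}<1$. Hence $A$ is not $1$-separated, and (ii) fails.
\end{proof}

Two questions are left open by these arguments. By Theorem B, conditions (i) and (ii) agree when they are imposed on all equivalent norms, but we do not know whether they agree for a single norm. In other words, must a unit sphere with an uncountable $1$-separated subset have an uncountable $(1+)$-separated one? We also do not know whether Theorem \ref{Th: general} remains true for basic sequences of length $\omega_1$ that are not monotone.

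\end{document}
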